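# Rigidity of all but finitely many hyperbolic 3-manifolds, without a computer or Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabai, Meyerhoff and N. Thurston proved that closed hyperbolic 3-manifolds are topologically rigid. Their proof combines Gabai's tube criterion with a computer search through about a billion boxes of two-generator groups. We replace the search by a fixed-point argument and one integral. This works for all but finitely many manifolds, and for every manifold whose fundamental group has no two-generator subgroup of finite index. We do not treat the finitely many exceptions, so we do not recover the theorem at full strength.

## 1. Introduction

As in [GMT], all manifolds are orientable, the non-orientable case being Haken. The main theorem of [GMT] says that every closed hyperbolic 3-manifold $N$ is **rigid** in the following sense.

1. Every homotopy equivalence from a closed irreducible 3-manifold to $N$ is homotopic to a homeomorphism.
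2. Homotopic homeomorphisms onto $N$ are isotopic.
3. The space of hyperbolic metrics on $N$ is path connected.

### Previous results

The *tube radius* of a closed geodesic is half the least distance between two of its distinct lifts to $\mathbb H^3$. Both [GMT] and this paper start from the following theorem.

**Gabai's criterion** [G1, G2]. *If a closed hyperbolic 3-manifold has a closed geodesic of tube radius greater than $(\log 3)/2$, then it is rigid.*

The task in [GMT] is to find such a tube. Their computation shows that a shortest geodesic has one unless an associated pair of isometries lies in one of seven small parameter regions. Further computer-assisted arguments treat those regions.

A second proof of rigidity uses Ricci flow. Statement 1 follows from Perelman's work [P] and Mostow rigidity [Mo]. Bamler and Kleiner [BK] obtain 2 and 3 from Ricci flow through singularities.

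Without either method, rigidity is known for Haken manifolds [W], and when the shortest geodesic has length below $0.0978$ or above $1.29$ (see [Me, G1, GMT]). Gabai [G1] observed that only finitely many manifolds *below any given volume* can fail his criterion.

### What is new

Let $\mathcal E$ be the set of isometry classes of closed hyperbolic 3-manifolds in which some shortest closed geodesic has tube radius at most $(\log3)/2$.

**Theorem A.** *The set $\mathcal E$ is finite, and the fundamental group of each of its members has a two-generator subgroup of finite index. Every closed hyperbolic 3-manifold outside $\mathcal E$ is rigid.*

For example, $N\notin\mathcal E$ whenever $\dim H_1(N;\mathbb F_p)\ge4$ for some prime $p$, because then all two-generator subgroups of $\pi_1N$ have infinite index [SW].

The novelty in Theorem A is its proof, which can be checked by hand. It rests on the following inequality, which I believe is new.

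**Theorem B.** *Let $f,w$ freely generate a discrete subgroup of $\mathrm{PSL}_2(\mathbb C)$. Suppose $f$ is loxodromic, with translation length $l$ and axis $A$. If $A$ and $wA$ are at complex distance $d+ib$ with $d>0$, then*
$$
l\ \ge\ \frac{2}{\sqrt{\cosh^2d-\tfrac12\cos^2b\,\tanh^2d}}+\frac1{6\cosh^3d}.
$$
*In particular, $l\cosh d>2$.*

### What is not proved

**Theorem A falls short of the full theorem of [GMT].** I give no proof of rigidity for the members of $\mathcal E$, and the argument neither lists them nor bounds their number. For its non-Haken members one must still appeal to the earlier proofs.

### Inputs and credit

Besides Gabai's criterion, we use the Markov–Kakutani fixed-point theorem, Jørgensen's inequality, Scott's core theorem, Stallings' theorem on central series, and Mostow rigidity. We use no result of [GMT], and neither the tameness theorem nor the density theorem.

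The idea of studying a shortest element $f$ together with an element $w$ carrying its axis to a nearest translate comes from [GMT]. Paradoxical decompositions of area at infinity are due to Culler and Shalen [CS], who construct them from Patterson–Sullivan measures. We construct one by the amenability argument of Furstenberg and Zimmer [Z, §4.3]. The limiting argument in §5 is modelled on Shalen's for Margulis numbers [Sh].

## 2. An area inequality for free groups

To a geodesic $A\subset\mathbb H^3$ with endpoints $\alpha,\beta$, attach the measure
$$
\mu_A=\frac{|\alpha-\beta|^2}{|z-\alpha|^2\,|z-\beta|^2}\,dx\,dy
$$
on $\widehat{\mathbb C}$. For endpoints $0,\infty$ this means $dx\,dy/|z|^2$. We have $g_*\mu_A=\mu_{gA}$ for every Möbius transformation $g$. If $f$ has axis $A$ and translation length $l>0$, a fundamental annulus for $f$ has $\mu_A$-mass $2\pi l$.

**Proposition 1.** *If $f,w$ freely generate a discrete group $F$, and $f$ is loxodromic with axis $A$ and translation length $l$, then*
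$$
\int_{\widehat{\mathbb C}}\min(\mu_A,\mu_{wA})\le2\pi l .
$$

*Proof.* Give $G=\mathrm{PSL}_2(\mathbb C)$ Haar measure. Let $K$ be the set of $h\in L^\infty(G)$ with $0\le h\le1$ and
$$
\sum_{n\in\mathbb Z}\big[h(f^ng)+1-h(wf^ng)\big]\le1\qquad\text{for almost every }g. \tag{1}
$$
The terms are nonnegative, so (1) is equivalent to the same bound on every finite partial sum. Hence $K$ is convex and weak-\* compact. It is invariant under right translation by $G$.

To see that $K$ is nonempty, use discreteness to write $G=\bigsqcup_{x\in F}x\Omega$ with $\Omega$ Borel. Put $h=1$ on $x\Omega$ if the reduced word $x$ begins with the letter $w$, and $h=0$ otherwise. The reduced form of $wx$ fails to begin with $w$ exactly when $x$ begins with $w^{-1}$. So on $x\Omega$ the sum in (1) counts the integers $n$ for which $f^nx$ begins with $w^{\pm1}$. There is at most one such $n$.

The stabilizer $P$ of $\infty$ has an abelian normal subgroup $U$, the translations, with $P/U$ abelian. The Markov–Kakutani theorem says that commuting continuous affine self-maps of a nonempty compact convex set have a common fixed point. Apply it to $U$ acting on $K$, and then to $P/U$ acting on the $U$-fixed set. This gives a right $P$-invariant $h\in K$.

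Since $G/P=\widehat{\mathbb C}$, we have $h(g)=\psi(g\infty)$ almost everywhere for some measurable $\psi:\widehat{\mathbb C}\to[0,1]$. Thus
$$
\sum_{n\in\mathbb Z}\big[\psi(f^nz)+1-\psi(wf^nz)\big]\le1
$$
for almost every $z$. Integrating against $\mu_A$ over a fundamental annulus for $f$ gives
$$
\int\psi\,d\mu_A+\int(1-\psi)\,d\mu_{wA}\le2\pi l .
$$
The left side is at least $\int\min(\mu_A,\mu_{wA})$. ∎

## 3. Proof of Theorem B

Two geodesics are at complex distance $D=d+ib$, with $d>0$, when they can be moved to have endpoints $\pm u$ and $\pm1/u$, where $u^2=e^{-D}$. Their ordinary distance is then $d$. Put $A$ and $wA$ in this position, and write
$$
q=e^{-D},\qquad m=|q|,\qquad S=\sinh d .
$$
Let $\langle\cdot\rangle$ denote the average over $\varphi\in[0,\pi]$.

**Step 1: reduction to line integrals.** The densities of $\mu_A$ and $\mu_{wA}$ are $4m/|z^2-q|^2$ and $4m/|1-qz^2|^2$. The map $z\mapsto1/z$ exchanges the two measures. Using this symmetry and the two-to-one substitution $\eta=z^2$, we get
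$$
\int\min(\mu_A,\mu_{wA})=4m\int_\Delta\frac{d\,\mathrm{Area}(\eta)}{|\eta|\,|1-q\eta|^2},
\qquad \Delta=\{|\eta-q|<|1-q\eta|\}.
$$
Expanding the defining inequality shows that $\Delta$ is the disc
$$
|\eta|^2-2\kappa\operatorname{Im}\eta<1,\qquad \kappa=\frac{2\operatorname{Im}q}{1-m^2}=-\frac{\sin b}{S}.
$$
Write $\eta=te^{i\varphi}$ with $t\in\mathbb R$ and $0\le\varphi<\pi$. Then $\eta\in\Delta$ exactly when $t_-<t<t_+$, where $t_\pm$ are the roots of $t^2-2\kappa t\sin\varphi-1$. With $\zeta=qe^{i\varphi}$, Proposition 1 becomes
$$
l\ge2\langle I\rangle,\qquad I(\varphi)=\int_{t_-}^{t_+}\frac{m\,dt}{|1-t\zeta|^2}. \tag{2}
$$

**Step 2: each line integral is an angle.** Let $s=|\sin(\varphi-b)|$, so that $|\operatorname{Im}\zeta|=ms$. Ignore the single value of $\varphi$ with $s=0$. We have
$$
\frac{d}{dt}\arg(1-t\zeta)=-\frac{\operatorname{Im}\zeta}{|1-t\zeta|^2}.
$$
So $\theta=sI$ is the angle at $0$ of the triangle with vertices $0$, $1-t_-\zeta$ and $1-t_+\zeta$. Twice the area of this triangle is $ms(t_+-t_-)$. Hence
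$$
\sin\theta=sJ,\qquad J=\frac{m(t_+-t_-)}{|(1-t_+\zeta)(1-t_-\zeta)|}.
$$
Since $\theta\ge\arcsin(\sin\theta)\ge\sin\theta+\frac16\sin^3\theta$, we obtain
$$
I\ge J+\tfrac16s^2J^3. \tag{3}
$$

**Step 3: computing $J$.** Use $2e^{i\varphi}\sin\varphi=i(1-e^{2i\varphi})$ and $i\kappa q=(q^2-m^2)/(1-m^2)$. These give
$$
(1-t_+\zeta)(1-t_-\zeta)=1-2\kappa\zeta\sin\varphi-\zeta^2=\frac{(1-q^2)(1-m^2e^{2i\varphi})}{1-m^2}.
$$
We also have
$$
|1-q^2|=2m\sqrt{S^2+\sin^2b},\qquad |1-m^2e^{2i\varphi}|=2m\sqrt{S^2+\sin^2\varphi},
$$
$$
1-m^2=2mS,\qquad t_+-t_-=\frac2S\sqrt{S^2+\sin^2b\,\sin^2\varphi}.
$$
Therefore
$$
\begin{aligned}
J^{-2}&=\frac{(S^2+\sin^2b)(S^2+\sin^2\varphi)}{S^2+\sin^2b\,\sin^2\varphi}\\
&=\cosh^2d-\frac{S^2\cos^2b\,\cos^2\varphi}{S^2+\sin^2b\,\sin^2\varphi}\\
&\le\cosh^2d-\tanh^2d\,\cos^2b\,\cos^2\varphi .
\end{aligned}
$$
In particular $J\ge1/\cosh d$, so $\langle s^2J^3\rangle\ge1/(2\cosh^3d)$. By Jensen's inequality,
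$$
\langle J\rangle\ge\langle J^{-2}\rangle^{-1/2}\ge\big(\cosh^2d-\tfrac12\tanh^2d\,\cos^2b\big)^{-1/2}.
$$
Substituting these two bounds into (3) and (2) proves Theorem B. ∎

## 4. Shortest elements

Let $\ell(g)=\inf_x\operatorname{dist}(x,gx)$. For $Z\in\mathbb C$,
$$
|\cosh^2(Z/2)|=\frac{\cosh\operatorname{Re}Z+\cos\operatorname{Im}Z}{2},\qquad
|\cosh^2(Z/2)-1|=\frac{\cosh\operatorname{Re}Z-\cos\operatorname{Im}Z}{2}. \tag{4}
$$
It follows that
$$
\cosh\ell(g)=|\tau^2|+|\tau^2-1|,\qquad \tau=\tfrac12\operatorname{tr}g. \tag{5}
$$
In particular, $\ell$ is continuous.

Call $(f,w)$ a **minimal pair** if $f$ and $w$ do not commute and
$$
\ell(g)\ge\ell(f)>0\quad\text{for every }g\ne1\text{ in }H=\langle f,w\rangle .
$$
Such a group $H$ is discrete, and all its nontrivial elements are loxodromic. After conjugation, write
$$
f=\operatorname{diag}(e^{L/2},e^{-L/2}),\qquad l=\operatorname{Re}L>0,\quad|\operatorname{Im}L|\le\pi,
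$$
and $w=(w_{ij})$ with $\det w=1$. Define $p$ and $D=d+ib$, with $d\ge0$, by
$$
p=w_{11}w_{22}=\cosh^2(D/2).
$$
Then $w_{12}w_{21}=p-1$ and $\cosh d=|p|+|p-1|$.

**Lemma 2.** *A minimal pair satisfies*
$$
\cosh l\ \le\ \cosh d+\frac{\cosh d+\cos b}{2}\Big(\cosh\frac l2-1\Big)\ \le\ \cosh d\,\cosh\frac l2. \tag{6}
$$
*In particular $d>0$, and $D$ is the complex distance between the axis $A$ of $f$ and $wA$. After replacing $w$ by some $f^nw$ and conjugating by a diagonal matrix, all entries of $w$ have modulus at most $e^{l/4}\sqrt{\cosh d}$.*

*Proof.* No $f^nw$ is trivial, so $\ell(f^nw)\ge l$ for all $n$. If $p=0$, then $\operatorname{tr}(f^nw)\to0$ as $n\to+\infty$ or as $n\to-\infty$. By (5) this forces $\ell(f^nw)\to0$, which is impossible.

We may therefore write $w_{11}=\sqrt p\,e^{R/2}$ and $w_{22}=\sqrt p\,e^{-R/2}$. Replacing $w$ by $f^nw$ preserves $H$ and $p$ and adds $nL$ to $R$. So assume $|\operatorname{Re}R|\le l/2$. With $\sigma=\cosh^2(R/2)$, equations (4) and (5) give
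$$
\begin{aligned}
\cosh l\le\cosh\ell(w)&=|p\sigma|+|p\sigma-1|\\
&\le|p|\big(|\sigma|+|\sigma-1|\big)+|p-1|\\
&\le|p|\cosh(l/2)+|p-1|.
\end{aligned}
$$
By (4), this is the first inequality of (6). The second holds because $\cos b\le\cosh d$. Since $l>0$, (6) forces $d>0$.

The ratio of the endpoints of $wA$ is $w(0)/w(\infty)=(p-1)/p=\tanh^2(D/2)$. The map $z\mapsto(z+u)/(z-u)$ sends the normal form of §3 to the geodesic from $0$ to $\infty$ and a geodesic with this same ratio of endpoints. So $D$ is the complex distance.

Finally, a diagonal conjugation makes $|w_{12}|=|w_{21}|=|p-1|^{1/2}$. This gives the bound on the entries. ∎

**Proposition 3.** *A minimal pair with $d\le\log3$ is not a free basis of $H$.*

*Proof.* Suppose it is, and put $c=|\cos b|$. We have $\cosh d\le5/3$. The function $X\mapsto X-\frac{c^2}2(1-1/X)$ increases on $[1,\infty)$, so
$$
\cosh^2d-\tfrac12c^2\tanh^2d\le\tfrac{25}9\big(1-\tfrac{72}{625}c^2\big).
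$$
Theorem B and the inequality $(1-x)^{-1/2}\ge1+x/2$ now give
$$
\frac l2\ \ge\ \frac35\Big(1+\frac{36}{625}c^2\Big)+\frac{9}{500}\ =\ 0.618+0.03456\,c^2 .
$$
The Taylor polynomials of degrees four and three show that $\cosh0.618>1.197$ and $\sinh0.618>0.65$. By convexity of $\cosh$, the number $y=\cosh(l/2)-1$ satisfies
$$
y\ge0.197+0.022\,c^2. \tag{7}
$$

On the other hand, $\cosh l=1+4y+2y^2$, so (6) implies
$$
Q(y):=2y^2+\Big(\frac{19}6-\frac c2\Big)y-\frac23\le0 .
$$
We have $Q(0.197)>0.034-0.1c$, and $Q'>3.4$ on $[0.197,\infty)$. Hence (7) gives
$$
1000\,Q(y)>34-100c+74c^2 .
$$
The right side is positive for all $c$, because $100^2<4\cdot34\cdot74=10064$. This is a contradiction. ∎

The next lemma is a known consequence of [JS, Theorem VI.4.1]. We include a short proof.

**Lemma 4.** *If $(f,w)$ is a minimal pair and $H$ is not cocompact, then $f,w$ is a free basis of $H$.*

*Proof.* By Scott's theorem [Sc], the irreducible manifold $\mathbb H^3/H$ contains a compact submanifold $C$ whose inclusion induces an isomorphism on $\pi_1$. After filling in balls, $C$ is irreducible. It is aspherical because $H$ is infinite. Its boundary is nonempty and contains no sphere.

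A compressible boundary torus would make $C$ a solid torus and $H$ cyclic. An incompressible one would give a discrete subgroup $\mathbb Z^2$ of $H$, and hence parabolic elements. So every boundary component has genus at least two, and
$$
1-b_1(C)+b_2(C)=\tfrac12\chi(\partial C)\le-1 .
$$
Since $H$ has two generators, this forces $H_1(H;\mathbb Z)=\mathbb Z^2$ and $b_2(C)=0$. As $C$ is homotopy equivalent to a 2-complex, $H_2(H;\mathbb Z)=0$.

Thus the surjection $F_2\to H$ defined by $f,w$ is an isomorphism on $H_1$ and is onto on $H_2$. Stallings' theorem [St] says that such a map induces isomorphisms on all lower central quotients. Free groups are residually nilpotent, so the map is injective. ∎

Proposition 3 and Lemma 4 together give:

**Corollary 5.** *A minimal pair with $d\le\log3$ generates a cocompact group.*

## 5. Proof of Theorem A

Manifolds outside $\mathcal E$ are rigid by Gabai's criterion. It remains to prove the two assertions about $\mathcal E$.

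**Two-generator subgroups.** Let $N=\mathbb H^3/\Gamma$ belong to $\mathcal E$. Choose $f\in\Gamma$, with axis $A$, representing a shortest geodesic of tube radius at most $(\log3)/2$. Choose $w\in\Gamma$ with $wA\ne A$ and $\operatorname{dist}(A,wA)\le\log3$. Then $(f,w)$ is a minimal pair, and $d\le\log3$ by Lemma 2. By Corollary 5, $\langle f,w\rangle$ is cocompact, so it has finite index in $\Gamma$.

**Finiteness.** Suppose $N_k=\mathbb H^3/\Gamma_k$, for $k=1,2,\dots$, are pairwise non-isometric members of $\mathcal E$. Choose pairs $(f_k,w_k)$ as above, normalized as in Lemma 2. By (6), the lengths $l_k$ are bounded, and hence so are the matrices $f_k$ and $w_k$. Pass to a subsequence along which $L_k\to L$ and $(f_k,w_k)\to(f,w)$. Write $l,p,d$ for the limits of $l_k,p_k,d_k$.

*The limit has $l>0$.* Jørgensen's inequality [J] says that generators $g,g'$ of a non-elementary discrete group satisfy
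$$
|\operatorname{tr}^2g-4|+|\operatorname{tr}[g,g']-2|\ge1 .
$$
It applies to $f_k^n$ and $w_k$ for each $n\ge1$, because $d_k>0$. Computing the traces and letting $k\to\infty$ gives
$$
4\,|\sinh(nL/2)|^2\,(1+|p-1|)\ge1\qquad\text{for all }n\ge1 .
$$
If $L$ were purely imaginary, the left side would be arbitrarily small for suitable $n$. So $l>0$.

*The limit is a minimal pair.* The inequality $\cosh l\le\cosh d\,\cosh(l/2)$ holds in the limit, so $d>0$. Hence $w$ is not diagonal and does not commute with $f$.

Let $W$ be a word with $W(f,w)\ne1$. Then $W(f_k,w_k)\ne1$ for large $k$, so $\ell(W(f_k,w_k))\ge l_k$. By continuity, $\ell(W(f,w))\ge l$. Thus $(f,w)$ is a minimal pair with $d\le\log3$. By Corollary 5, $H=\langle f,w\rangle$ is cocompact.

*The diameters of the $N_k$ are bounded.* Fix $o\in\mathbb H^3$, and choose $\rho$ so that every point lies within $\rho$ of the orbit $Ho$. Let $\Sigma$ be the sphere of radius $\rho+1$ about $o$. There are finitely many words $W_j$ such that each point of $\Sigma$ lies within $\rho$ of some $W_j(f,w)o$.

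For large $k$, each point of $\Sigma$ is therefore strictly closer to some $W_j(f_k,w_k)o$ than to $o$. So the Dirichlet domain of $\Gamma_k$ centred at $o$ misses $\Sigma$. Being convex, it lies inside $\Sigma$.

*Conclusion.* The $N_k$ have bounded volume, and their injectivity radii $l_k/2$ are bounded away from zero. A maximal $\varepsilon$-separated set, for a fixed small $\varepsilon$, then gives a good cover of each $N_k$ by a bounded number of balls. Only finitely many nerves occur, and hence only finitely many fundamental groups. By Mostow rigidity, closed hyperbolic 3-manifolds with isomorphic fundamental groups are isometric. This contradicts the choice of the $N_k$. ∎

## 6. Two remarks

**A short proof of the $\log(2k-1)$ theorem.** Let $g_1,\dots,g_k$ freely generate a discrete subgroup of $G=\mathrm{PSL}_2(\mathbb C)$. Fix $o\in\mathbb H^3$ and put $d_i=\operatorname{dist}(o,g_io)$. Repeat the proof of Proposition 1 with $k$-tuples of functions $h_i:G\to[0,1]$ satisfying
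$$
\sum_i\big[h_i(g)+1-h_i(g_ig)\big]\le1 .
$$
The indicators of words beginning with $g_i$ give one such tuple, so a right $P$-invariant tuple exists. Let $\nu_x$ be the visual probability measure at $x$. Integrating against $\nu_o$ yields
$$
\sum_i\int\min(\nu_o,\nu_{g_io})\le1 .
$$
The plane bisecting $o$ and $g_io$ cuts off a cap of $\nu_o$-measure $1/(1+e^{d_i})$. By symmetry, the $i$-th integral is twice this. Hence
$$
\sum_{i=1}^k\frac1{1+e^{d_i}}\le\frac12 .
$$
This is the theorem of [CS, ACCS]. Its usual proof in this generality uses the tameness and density theorems (see [Sh]).

**The remaining case.** The set $\mathcal E$ is not empty: it contains the manifold Vol3, whose shortest geodesics have tube radius about $0.416$ [GMT]. So sharper estimates for that tube radius cannot finish the proof. A computer-free proof at full strength along these lines needs a separate argument for cocompact groups $\langle f,w\rangle$, where Proposition 1 does not apply.

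## References

- [ACCS] J. Anderson, R. Canary, M. Culler, P. Shalen, *Free Kleinian groups and volumes of hyperbolic 3-manifolds*, J. Differential Geom. 43 (1996), 738–782.
- [BK] R. Bamler, B. Kleiner, *Ricci flow and diffeomorphism groups of 3-manifolds*, J. Amer. Math. Soc. 36 (2023); arXiv:1712.06197.
- [CS] M. Culler, P. Shalen, *Paradoxical decompositions, 2-generator Kleinian groups, and volumes of hyperbolic 3-manifolds*, J. Amer. Math. Soc. 5 (1992), 231–288.
- [G1] D. Gabai, *On the geometric and topological rigidity of hyperbolic 3-manifolds*, Bull. Amer. Math. Soc. 31 (1994), 228–232.
- [G2] D. Gabai, *On the geometric and topological rigidity of hyperbolic 3-manifolds*, J. Amer. Math. Soc. 10 (1997), 37–74.
- [GMT] D. Gabai, G. R. Meyerhoff, N. Thurston, *Homotopy hyperbolic 3-manifolds are hyperbolic*, Ann. of Math. 157 (2003), 335–431; arXiv:math/9609207.
- [J] T. Jørgensen, *On discrete groups of Möbius transformations*, Amer. J. Math. 98 (1976), 739–749.
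- [JS] W. Jaco, P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 21 (1979), no. 220.
- [Me] G. R. Meyerhoff, *A lower bound for the volume of hyperbolic 3-manifolds*, Canad. J. Math. 39 (1987), 1038–1056.
- [Mo] G. D. Mostow, *Quasi-conformal mappings in n-space and the rigidity of hyperbolic space forms*, Publ. Math. IHÉS 34 (1968), 53–104.
- [P] G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159; *Ricci flow with surgery on three-manifolds*, arXiv:math/0303109.
- [Sc] G. P. Scott, *Compact submanifolds of 3-manifolds*, J. London Math. Soc. (2) 7 (1973), 246–250.
- [Sh] P. Shalen, *Small optimal Margulis numbers force upper volume bounds*, Trans. Amer. Math. Soc. 365 (2013); arXiv:1010.2736.
- [St] J. Stallings, *Homology and central series of groups*, J. Algebra 2 (1965), 170–181.
- [SW] P. Shalen, P. Wagreich, *Growth rates, $\mathbb Z_p$-homology, and volumes of hyperbolic 3-manifolds*, Trans. Amer. Math. Soc. 331 (1992), 895–917.
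- [W] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968), 56–88.
- [Z] R. Zimmer, *Ergodic Theory and Semisimple Groups*, Birkhäuser, 1984.
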